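\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb C}
\def\G{\mathcal G}
\def\D{\mathcal D}
\def\B{\mathcal B}
\def\M{\mathcal M}
\def\Ham{\operatorname{H}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title[Defocusing ground states on graphs]{A short approach to energy ground
states of the defocusing nonlinear Schr\"odinger equation on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55 (35A15, 35B35, 35R02)}
\keywords{Nonlinear Schr\"odinger equation, metric graphs, energy ground states,
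relaxed constraint, stability}

\begin{document}

\begin{abstract}
Durand-Simonnet, Galant and Shakarov showed that the defocusing nonlinear
Schr\"odinger energy on a noncompact metric graph, with self-adjoint vertex
conditions producing negative spectrum, has ground states of small mass and, in
the $L^2$-subcritical case, none of large mass. We give a short proof of both
facts, with an explicit bound on the mass, by minimizing on an $L^2$ ball and
making two variations. We also prove stability at every mass covered by their
argument, and at further masses. One degenerate situation, included in their
statement but not reached by their proof, is left open. For $\delta$-type
conditions it cannot occur, and we obtain uniqueness and a sharp mass threshold
on every graph.
\end{abstract}

\maketitle

\section{Introduction}

Nonlinear Schr\"odinger equations on metric graphs model waves in thin branched
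media. Their standing waves are the subject of a large literature, surveyed in
\cite{KNP}, most of which concerns focusing nonlinearities. The
\emph{defocusing} equation
\begin{equation}\label{eqNLS}
 i\partial_t u=\Ham u+|u|^{p-1}u,\qquad p>1,
\end{equation}
was studied on the line with an attractive point interaction in \cite{KO}, and on
general noncompact graphs in \cite{DS,DGS}. The aim of this note is to simplify
the theory of energy ground states developed in \cite{DGS}.

In \eqref{eqNLS}, $\Ham$ is the operator $-d^2/dx^2$ on a graph $\G$ with
arbitrary self-adjoint vertex conditions. We write $Q$ for its quadratic form,
$\D\subset H^1(\G)$ for the form domain (see Section~\ref{secPrel}), and
$\|\cdot\|_q$ for the norm of $L^q(\G)$. The flow preserves the \emph{mass}
$\|u\|_2$ and the \emph{energy}
\[
 E(u)=\frac12Q(u)+\frac1{p+1}\|u\|_{p+1}^{p+1}.
\]
For $\mu\ge0$, the ground state level and the set of \emph{ground states} are
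\[
 \tau_\mu=\inf\{E(u)\mid u\in\D,\ \|u\|_2=\mu\},\qquad
 \B_\mu=\{u\in\D\mid \|u\|_2=\mu,\ E(u)=\tau_\mu\}.
\]
The bottom of the spectrum of $\Ham$ is
$l_{\Ham}=\inf\{Q(u)\mid u\in\D,\ \|u\|_2=1\}$. Our main tool is the
\emph{relaxed} problem, whose set of solutions is
\[
 \M_\mu=\bigl\{\text{minimizers of $E$ on the ball }
 \{u\in\D\mid\|u\|_2\le\mu\}\bigr\}.
\]
We will see that $\M_\mu$ consists of the ground states of energy $\tau_\mu$ and
mass at most $\mu$. We equip it with the distance of $L^{p+1}(\G)$.

\begin{definition}\label{defStab}
The set $\B_\mu$ is \emph{stable} if to each $\varepsilon>0$ there corresponds
$\eta>0$ such that every solution of \eqref{eqNLS} with $u(0)\in\D$ and
$\dist_{H^1}(u(0),\B_\mu)<\eta$ satisfies
$\sup_{t\ge0}\dist_{H^1}(u(t),\B_\mu)<\varepsilon$.
The mass $\mu$ is \emph{regular} if $\B_\mu$ is closed in $\M_\mu$ and is a union
of connected components of $\M_\mu$.
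\end{definition}

Let $d$ be the function on $\G$ that vanishes on the bounded edges and is given
by $d(x)=x$ on each half-line $[0,\infty)$.

\begin{theorem}\label{thmMain}
Let $\G$ be noncompact and suppose that $\lambda:=-l_{\Ham}>0$.
\begin{enumerate}
\item There is $\mu_1>0$ such that $\B_\mu\neq\emptyset$ for all
$\mu\in[0,\mu_1]$, and $\B_\mu$ is stable for all $\mu\in(0,\mu_1]$.
\item If $p\in(1,5)$, then $\B_\mu=\emptyset$ for all $\mu>\mu_2$, where
\[
 \mu_2^2=\int_\G\Bigl(\frac{2\lambda}{1+\lambda d^2}\Bigr)^{\frac2{p-1}}dx<\infty .
\]
In particular $\mu_2\ge\mu_1$.
\item If $\mu>0$ is regular and $\B_\mu\ne\emptyset$, then $\B_\mu$ is stable.
Each of the following conditions implies that $\mu$ is regular:
\begin{enumerate}
\item[(a)] $\tau_\mu<\tau_\nu$ for all $\nu<\mu$;
\item[(b)] $p<5$, and there is no $\nu<\mu$ such that every number in $[\nu,\mu]$
is the mass of a ground state of energy $\tau_\mu$.
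\end{enumerate}
\end{enumerate}
\end{theorem}

Parts (1) and (2) contain the existence and nonexistence statements of
\cite[Theorem~1.2]{DGS} in full. \emph{Part (3) falls short of the wording of that
theorem}, which asserts stability whenever $\B_\mu\neq\emptyset$. We do not prove
stability at irregular masses, and we do not decide whether such masses exist.

The proof in \cite{DGS} does not reach these masses either. It consists of a
reference to the argument of Cazenave and Lions \cite{CL}, which requires all
minimizing sequences to be relatively compact. This holds exactly under
condition~(a) (Remark~\ref{rmkCL}), and Example~\ref{exStar} shows that (a) can
fail at a regular mass with $\B_\mu\ne\emptyset$. Thus part (3) gives everything
that this argument gives, and strictly more.

For $\delta$-type conditions no exception is needed, and the picture is complete.

\begin{theorem}\label{thmDelta}
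In the setting of Theorem~\ref{thmMain}, suppose that $\G$ is connected and that
all vertex conditions are of $\delta$-type. Then there is $\mu_*\in(0,\infty]$
such that $\B_\mu\neq\emptyset$ if and only if $\mu\le\mu_*$. For $0<\mu\le\mu_*$,
the set $\B_\mu$ is stable and consists of the phase shifts of one positive
function. Finally, $\mu_*<\infty$ if and only if $p<5$.
\end{theorem}

When $p<5$, the sharp threshold is obtained in \cite[Theorem~1.3]{DGS} only for
graphs with one vertex. For general conditions there need not be a threshold at
all, again by Example~\ref{exStar}. We do not revisit the bifurcation and
multiplicity results of \cite{DGS}.

Let us compare the proofs and indicate where the ideas come from. In \cite{DGS},
existence is derived from the continuity of $\mu\mapsto\tau_\mu$ and from the
relation between its monotonicity and the sign of the Lagrange multipliers.
Nonexistence is derived by constructing a free minimizer in
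$\dot H^1\cap L^{p+1}$, classifying the solutions on a half-line, and bounding the
masses of all free minimizers. Here these steps are replaced by two variations of
an element $u$ of $\M_\mu$. Multiplying $u$ by a constant gives existence.
Multiplying it by $1-t(1+\lambda d^2)$, suitably truncated, gives nonexistence.
No differential equation and no spectral theory is used for either statement.

Relaxing the mass constraint is a classical device of Thomas--Fermi theory
\cite{LS,BBL}, and the convexity in $|u|^2$ behind Theorem~\ref{thmDelta} is that
of Benguria, Brezis and Lieb \cite{BBL}. Our weighted estimate is modeled on the
Benguria--Lieb bound on the ionization of an atom, in which the equation is
multiplied by $|x|$ times the solution \cite{Lieb}. The spreading of mass along a
half-line and the energy comparison for small masses already appear in
\cite[Lemma~3.3 and Proposition~3.8]{DGS}. The stability proof is that of
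\cite{CL}, combined with the familiar use of the connectedness of trajectories.
For a single point interaction, stability at zero frequency is treated in
\cite{KO,FOR}.

Section~\ref{secPrel} fixes the setting. In Section~\ref{secEGS} we first prove
Theorem~\ref{thmMain} and then turn to $\delta$-type conditions.

\section{Preliminaries}\label{secPrel}

\subsection{Metric graphs}
The graph $\G$ has finitely many vertices and edges. Each edge is identified with
a compact interval or with $[0,\infty)$, and at least one edge is a half-line.
Functions are complex-valued. The spaces $L^q(\G)$ and $H^1(\G)$ are the direct
sums of the corresponding spaces on the edges, so no continuity at the vertices is
imposed. The \emph{boundary values} of $u\in H^1(\G)$ are the finitely many values
of its components at the endpoints of the edges.

\subsection{Hamiltonian operator}
For any self-adjoint vertex conditions, $\D$ is the subspace of $H^1(\G)$ defined
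by certain linear relations between the boundary values, and
\[
 Q(u)=\|u'\|_2^2+V(u),
\]
where $V$ is a Hermitian form in the boundary values. Conversely, a subspace of
boundary values at each vertex, together with a Hermitian form on it, defines
self-adjoint conditions \cite[Section~1.4]{BK}.

Boundary values are continuous linear functionals on $H^1(\G)$. Hence $\D$ is
weakly closed and $V$ is sequentially weakly continuous. Moreover, the inequality
$\|u\|_\infty^2\le C\|u\|_2\|u\|_{H^1}$ gives
\begin{equation}\label{eqCoer}
 Q(u)\ge\tfrac12\|u'\|_2^2-C\|u\|_2^2\qquad(u\in\D).
\end{equation}
In particular $\lambda<\infty$, and by definition $Q(u)\ge-\lambda\|u\|_2^2$.

To speak of stability we need the well-posedness of \eqref{eqNLS}: every datum in
$\D$ generates a unique solution $u\in C([0,\infty),\D)$, whose mass and energy
are constant \cite[Proposition~2.4]{DS}.

\section{Energy ground states}\label{secEGS}

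From now on $\lambda>0$, $\mu>0$ and $\kappa=\frac{p-1}{p+1}\in(0,1)$.

\subsection{General case}
We first show that relaxing the constraint restores compactness without changing
the level.

\begin{lemma}\label{lemRelax}
The set $\M_\mu$ is nonempty and $E=\tau_\mu$ on it. In particular
$\B_\mu=\{u\in\M_\mu\mid\|u\|_2=\mu\}$, and $\tau_\mu$ is nonincreasing in $\mu$.

Moreover, let $u_n\in\D$ satisfy $\limsup\|u_n\|_2\le\mu$ and $E(u_n)\to\tau_\mu$.
Then, along a subsequence, $u_n\to w$ in $L^{p+1}$ and $u_n'\to w'$ in $L^2$ for
some $w\in\M_\mu$. If $w\in\B_\mu$, the convergence holds in $H^1$.
\end{lemma}

\begin{proof}
Let $m\le\tau_\mu$ be the infimum of $E$ on the ball. It is finite by
\eqref{eqCoer}. Take any sequence with $\limsup\|u_n\|_2\le\mu$ and $E(u_n)\to m$.
By \eqref{eqCoer}, a subsequence converges weakly in $H^1$ to some $w\in\D$ with
$\|w\|_2\le\mu$. Since $V(u_n)\to V(w)$ and norms are weakly lower semicontinuous,
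$m\le E(w)\le\lim E(u_n)=m$. So $w\in\M_\mu$, and the norms $\|u_n'\|_2$ and
$\|u_n\|_{p+1}$ converge to those of $w$. If $\|w\|_2=\mu$, the same is true of
$\|u_n\|_2$. By uniform convexity, weak convergence and convergence of the norms
give the stated strong convergences.

It remains to show that $\tau_\mu\le m$. Fix $\chi\in C_c^\infty(0,\infty)$ with
$\|\chi\|_2=1$, and place $\chi_n(x)=n^{-1/2}\chi(x/n)$ on a half-line. By the
intermediate value theorem, $\|w+t_n\chi_n\|_2=\mu$ for some $t_n\in[0,2\mu]$. The
function $\chi_n$ has zero boundary values, and
$\|\chi_n'\|_2+\|\chi_n\|_{p+1}\to0$. Therefore
$\tau_\mu\le E(w+t_n\chi_n)\to m$.
\end{proof}

Existence and nonexistence now amount to deciding whether $\M_\mu$ meets the
boundary of the ball. We begin with small masses.

\begin{proposition}\label{prpSmall}
There is $\mu_1>0$ such that $\tau_\mu<0$ and $\M_\mu=\B_\mu$ for all
$\mu\in(0,\mu_1]$.
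\end{proposition}

\begin{proof}
Choose $\phi\in\D$ with $\|\phi\|_2=1$ and $Q(\phi)<-\kappa\lambda$. For all
sufficiently small $\mu$,
\[
 \tau_\mu\le E(\mu\phi)=\tfrac12Q(\phi)\mu^2+O(\mu^{p+1})<-\tfrac12\kappa\lambda\mu^2 .
\]
Suppose that $u\in\M_\mu$ and $\|u\|_2<\mu$. Then $t\mapsto E(tu)$ has a local
minimum at $t=1$, so $\|u\|_{p+1}^{p+1}=-Q(u)$. This gives
$\tau_\mu=E(u)=\frac12\kappa Q(u)\ge-\frac12\kappa\lambda\mu^2$, a contradiction.
\end{proof}

Large masses are excluded by the following estimate, in which
$\theta=1+\lambda d^2$.

\begin{proposition}\label{prpLarge}
Every $u\in\M_\mu$ satisfies
\begin{equation}\label{eqWeight}
 \int_\G\theta|u|^{p+1}\,dx\le2\lambda\|u\|_2^2 .
\end{equation}
Consequently, if $p<5$, then $\|u\|_2\le\mu_2$.
\end{proposition}

\begin{proof}
Let $\zeta=\min(d,R)$ and $\theta_R=1+\lambda\zeta^2$. Since $\theta_R$ is bounded,
Lipschitz and equal to $1$ at the vertices, $(1-t\theta_R)u$ belongs to $\D$. For
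small $t>0$ its mass is at most that of $u$, so its energy is at least $E(u)$.
Differentiating at $t=0$, we find
\[
 Q(u)+\lambda\re\int_\G\overline{u'}\,(\zeta^2u)'\,dx
 +\int_\G\theta_R|u|^{p+1}\,dx\le0 .
\]
Now $Q(u)\ge-\lambda\|u\|_2^2$, and
\[
 \re\bigl(\overline{u'}\,(\zeta^2u)'\bigr)=|(\zeta u)'|^2-(\zeta')^2|u|^2\ge-|u|^2 .
\]
Letting $R\to\infty$ yields \eqref{eqWeight}. By H\"older's inequality,
\[
 \|u\|_2^2\le\Bigl(\int_\G\theta|u|^{p+1}\Bigr)^{1-\kappa}
 \Bigl(\int_\G\theta^{-\frac2{p-1}}\Bigr)^{\kappa}
 \le\|u\|_2^{2(1-\kappa)}\mu_2^{2\kappa},
\]
that is, $\|u\|_2\le\mu_2$. The integrand defining $\mu_2$ decays like
$x^{-4/(p-1)}$ on the half-lines, so $\mu_2$ is finite precisely when $p<5$.
\end{proof}

We turn to stability. We will use Blaschke's theorem: every sequence of nonempty
closed subsets of a compact metric space has a subsequence that converges in the
Hausdorff distance to a nonempty closed set \cite[Section~7.3]{BBI}. If the sets
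are connected, so is the limit, because a splitting of the limit into two disjoint
compact pieces would split the nearby sets.

\begin{proposition}\label{prpStab}
If $\mu$ is regular and $\B_\mu\neq\emptyset$, then $\B_\mu$ is stable.
\end{proposition}

\begin{proof}
Otherwise there are $\varepsilon>0$, solutions $u_n$ and times $t_n\ge0$ with
\[
 \dist_{H^1}(u_n(0),\B_\mu)\to0,\qquad
 \dist_{H^1}(u_n(t_n),\B_\mu)\ge\varepsilon .
\]
As $\B_\mu$ is bounded in $H^1$, the conserved masses and energies of $u_n$ tend
to $\mu$ and $\tau_\mu$. Hence Lemma~\ref{lemRelax} applies to $u_n(s_n)$ for any
choice of times $s_n$. It also shows that $\M_\mu$ is compact in $L^{p+1}$.

It follows that the connected compact sets $K_n=u_n([0,t_n])\subset L^{p+1}$ lie in
arbitrarily small neighborhoods of $\M_\mu$ for large $n$, and that
$\M_\mu\cup\bigcup_nK_n$ is compact. Along a subsequence, $K_n$ therefore converges
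to a connected set $K\subset\M_\mu$. This set contains a limit point of $u_n(0)$,
which lies in $\B_\mu$ because $\B_\mu$ is closed. Since $\B_\mu$ is a union of
components of $\M_\mu$, we get $K\subset\B_\mu$. By Lemma~\ref{lemRelax}, a
subsequence of $u_n(t_n)$ then converges in $H^1$ to a point of $\B_\mu$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
If $\M_\mu=\B_\mu$, then $\B_\mu\ne\emptyset$ and $\mu$ is regular. So (1) follows
from Propositions~\ref{prpSmall} and~\ref{prpStab}, together with $\B_0=\{0\}$.
Part (2) follows from Proposition~\ref{prpLarge}, since $\B_\mu\subset\M_\mu$. The
first claim in (3) is Proposition~\ref{prpStab}.

For the two criteria, note that an element of $\M_\mu$ of mass $\nu$ is a ground
state of that mass, so that $\tau_\nu=\tau_\mu$. Thus (a) gives $\M_\mu=\B_\mu$.
Now let $p<5$ and $u,w\in\M_\mu$. H\"older's inequality and \eqref{eqWeight} give,
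for every $R>0$,
\[
 \|u-w\|_2^2\le|\{d\le R\}|^{\kappa}\,\|u-w\|_{p+1}^2
 +C\Bigl(\int_{\{d>R\}}\theta^{-\frac2{p-1}}\Bigr)^{\kappa},
\]
with $C$ independent of $u,w,R$. The last term tends to $0$ as $R\to\infty$, so the
mass is continuous on $\M_\mu$. Hence $\B_\mu$ is closed. On a component that meets
$\B_\mu$ without being contained in it, the mass takes all values in some interval
$[\nu,\mu]$ with $\nu<\mu$. This is excluded by (b).
\end{proof}

\begin{remark}\label{rmkCL}
Under (a), Lemma~\ref{lemRelax} shows that all minimizing sequences for $\tau_\mu$
are relatively compact in $H^1$. If (a) fails, then $\tau_\nu=\tau_\mu$ for some
$\nu<\mu$. For $w\in\M_\nu$, the sequence $w+t_n\chi_n$ from the proof of that
lemma is minimizing for $\tau_\mu$, while its weak limit $w$ has mass less than
$\mu$. So it has no convergent subsequence.

At every mass, regular or not, Lemma~\ref{lemRelax} and the conservation laws
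still give a weaker form of stability: solutions starting close to $\B_\mu$ in
$H^1$ remain close to $\M_\mu$ in the norm $\|u'\|_2+\|u\|_{p+1}$.
\end{remark}

The next example is not needed for the proofs. It shows that (a) may fail although
ground states exist.

\begin{example}\label{exStar}
Let $p=3$ and let $\G$ be the star with seven half-lines. Let $\D$ consist of the
functions whose boundary values have the form
\[
 \bigl(a+b,\ a+ib,\ a-b,\ a-ib,\ a,\ 2^{-1/3}b,\ 2^{-1/3}b\bigr),\qquad a,b\in\C,
\]
and set $V(u)=-\frac5{\sqrt2}r^2$, where $r^2=|a|^2+|b|^2$. On a half-line with
boundary value $c$,
\[
 \int_0^\infty\Bigl(\frac{|u'|^2}2+\frac{|u|^4}4\Bigr)
 \ge\frac1{\sqrt2}\int_0^\infty|u'||u|^2\ge\frac{|c|^3}{3\sqrt2}.
\]
Equality holds for $u=c/(1+|c|x/\sqrt2)$. It forces $|u|'=-|u|^2/\sqrt2$, and hence
$\int_0^\infty|u|^2=\sqrt2|c|$.

Suppose that $r=1$ and write $|a+i^kb|^2=1+s_k$ for $k=0,\dots,3$. Then
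$|s_k|\le1$, $\sum s_k=0$ and $\sum s_k^2=8|ab|^2$. Since
$(1+s)^{3/2}\ge1+\frac32s+\frac14s^2$ on $[-1,1]$, the seven boundary values $c_e$
satisfy
\[
 \sum_e|c_e|^3\ge4+2|ab|^2+|a|^3+|b|^3\ge4+2|ab|^2+|a|^4+|b|^4=5,
\]
with $\sum_e|c_e|^3=5$ exactly when $ab=0$. By homogeneity,
$E(u)\ge\frac5{\sqrt2}(\frac{r^3}3-\frac{r^2}2)$ for all $u\in\D$. So $E$ has a
negative minimum on $\D$, which implies $l_{\Ham}<0$. The minimizers have $r=1$
and $ab=0$, and their masses take exactly two values $\nu<\mu$, given by
\[
 \nu^2=5\sqrt2\quad(b=0),\qquad \mu^2=(4+2^{2/3})\sqrt2\quad(a=0).
\]
Thus $\tau_s$ is constant for $s\ge\nu$, and in this range ground states exist only
for $s=\nu$ and $s=\mu$. At the mass $\mu$, condition (a) fails and condition (b)
holds.
\end{example}

\subsection{Delta type vertex conditions}
Here $\G$ is connected, $\D$ is the space of continuous functions in $H^1(\G)$, and
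$V(u)=\sum_v\alpha_v|u(v)|^2$ with real numbers $\alpha_v$. The additional
ingredient is convexity with respect to $|u|^2$.

\begin{lemma}\label{lemConv}
Let $u,w\in\D$, $t\in(0,1)$ and $z=((1-t)|u|^2+t|w|^2)^{1/2}$. Then $z\in\D$ and
$E(z)\le(1-t)E(u)+tE(w)$. The inequality is strict unless $|u|=|w|$.
\end{lemma}

\begin{proof}
The function $z$ is the Euclidean norm of $(\sqrt{1-t}\,u,\sqrt t\,w)$. Since the
norm is $1$-Lipschitz, $z\in\D$ and $|z'|^2\le(1-t)|u'|^2+t|w'|^2$. Moreover, $V$
is linear in $|u|^2$, and $s\mapsto s^{(p+1)/2}$ is strictly convex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmDelta}]
\textit{Step 1: Stability.}
By Lemma~\ref{lemConv}, all elements of $\M_\mu$ have the same modulus $\rho_\mu$,
and $\rho_\mu\in\M_\mu$. So either $\B_\mu=\emptyset$, or $\B_\mu=\M_\mu$. In the
second case $\B_\mu$ is stable by Proposition~\ref{prpStab}.

\smallskip\noindent\textit{Step 2: The threshold.}
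If $\|\rho_\mu\|_2=\mu$ for all $\mu$, set $\mu_*=\infty$. Otherwise, take any
$\mu$ with $\|\rho_\mu\|_2<\mu$, and apply Lemma~\ref{lemConv} to $u=\rho_\mu$ and
an arbitrary $w\in\D$. For small $t$ we have $\|z\|_2\le\mu$, so
$E(z)\ge E(\rho_\mu)$. Hence $E(w)\ge E(\rho_\mu)$, strictly unless
$|w|=\rho_\mu$. Therefore $\rho_\mu$ is the unique nonnegative minimizer $\rho_*$
of $E$ on $\D$, and we set $\mu_*=\|\rho_*\|_2$.

We have just shown that $\B_\mu=\emptyset$ implies $\mu>\mu_*$. Conversely, if
$\mu>\mu_*$, then $\rho_\mu=\rho_*$ and $\B_\mu=\emptyset$. By
Theorem~\ref{thmMain}, $\mu_*\ge\mu_1>0$, and $\mu_*\le\mu_2$ when $p<5$.

\smallskip\noindent\textit{Step 3: Positivity and uniqueness.}
Let $0<\mu\le\mu_*$ and $\rho=\rho_\mu\in\B_\mu$. For some real multiplier $\omega$
we have $\rho''=\omega\rho+\rho^p$ on the edges, and the outgoing derivatives at
each vertex $v$ add up to $\alpha_v\rho(v)$. At a zero of $\rho$, whether a vertex
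or not, the outgoing derivatives are nonnegative and have sum zero, so they all
vanish. Uniqueness for the ordinary differential equation and the connectedness of
$\G$ would then give $\rho\equiv0$. Thus $\rho>0$. Any $u\in\B_\mu$ can be written
as $u=\rho h$ with $h$ continuous and $|h|=1$. Then
$0=E(u)-E(\rho)=\frac12\|\rho h'\|_2^2$, so $h$ is constant.

\smallskip\noindent\textit{Step 4: A finite threshold forces $p<5$.}
If $\mu_*<\infty$, the free minimizer $\rho_*$ is positive and solves
$\rho_*''=\rho_*^p$ on a half-line. The quantity
$(\rho_*')^2-\frac2{p+1}\rho_*^{p+1}$ is constant and integrable there, hence zero.
So $\rho_*^{-(p-1)/2}$ has bounded derivative, and
$\rho_*(x)\ge c(1+x)^{-2/(p-1)}$ for some $c>0$. Since $\rho_*\in L^2$, we conclude
that $p<5$.
\end{proof}

\end{document}
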